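\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Maxwell counts in normed spaces by edge deletion]{Symmetry-extended Maxwell counts in normed spaces by edge deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C25, 05C50}
\keywords{bar-joint framework, isostatic framework, normed space, symmetry, Maxwell count}

\begin{abstract}
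Kitson and Schulze showed that every well-positioned, symmetric, isostatic bar-joint framework in a finite dimensional real normed space satisfies a character formula which extends Maxwell's count. We give a simpler proof of this theorem. Deleting an edge from an isostatic framework releases a flex, and these flexes, one for each edge, form a basis for the velocity assignments modulo the trivial flexes. Maxwell's count is the size of this basis, and the character formula is read from the diagonal of a symmetry operation in it. The proof uses no representation theory, and the only analysis it needs is one limit along a line, which we also prove.
\end{abstract}

\maketitle

\section{Introduction.}

Counting conditions for rigidity go back to J.C. Maxwell \cite{maxwell}, who compared the number of bars in a structure with the degrees of freedom of its joints. When the structure is symmetric, each symmetry operation contributes a count of its own. For Euclidean frameworks these counts were expressed as a character formula by Fowler and Guest \cite{FG}, and their consequences for isostatic (that is, minimally infinitesimally rigid) frameworks were worked out by Connelly et al.\ \cite{cfgsw}. Schulze \cite{schulze} proved the formula in all dimensions by block-diagonalising the rigidity matrix, and Owen and Power \cite{OP} gave a short proof using invariant orthogonal complements. More recently, Cooperband, Lopez and Schulze \cite{CLS} obtained it from the Euler characteristic of an equivariant chain complex.

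Following work of Kitson and Power \cite{KP} on non-Euclidean rigidity, Kitson and Schulze established the character formula for well-positioned isostatic frameworks in any finite dimensional real normed space \cite[Theorem 3.3]{KS}. (We use the numbering of the arXiv versions throughout.) Their proof has five steps. They show that the norm has directional derivatives at smooth points, and then use convexity to deduce that the rigidity map is differentiable. Next they compare differentials at transformed placements to obtain an intertwining relation, and conjugate rigid motions to show that the trivial flexes are invariant. Finally they apply Maschke's theorem to produce a subrepresentation isomorphic to the edge representation. Kitson, Nixon and Schulze \cite{KNS} later organised this material as a chain complex, which they decompose for abelian groups acting freely on the vertices.

The purpose of this note is to show that, after the first of these steps, a good choice of basis is enough. The basis comes straight from the definition of an isostatic framework: for each edge, take a non-trivial flex of the framework with that edge deleted. In Section~\ref{sec:modes} we construct the basis and count it, which gives the Maxwell-Laman counts of \cite[Theorem 2.10]{KS}. In Section~\ref{sec:sym} we compute one trace in it, which gives the character formula under the original hypotheses. Section~\ref{sec:finite} recovers the form of the counts for norms with finitely many linear isometries.

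The ingredients are familiar. That the bars of an isostatic truss can be lengthened one at a time is well known in structural mechanics (see \cite{GH}, for example), and our trace computation is an explicit case of the additivity of the trace, on which the earlier proofs also rest. Further credits are given where they apply. What is offered here is the shorter route, which is compared with that of \cite{KS} in Remark~\ref{rem:compare}.

\section{Edge modes and Maxwell counts for general norms.}
\label{sec:modes}
Throughout, $(X,\|\cdot\|)$ is a real normed space of finite dimension $d$ and $G=(V,E)$ is a finite simple graph. A {\em bar-joint framework} $(G,p)$ is obtained by choosing $p=(p_v)_{v\in V}\in X^V$ with distinct components. All definitions below agree with those of \cite{KS}.

\subsection{Elongation rates.}
A {\em support functional} for a non-zero vector $x\in X$ is an element $g\in X^*$ with $g(x)=\|x\|$ and $|g(z)|\leq\|z\|$ for all $z\in X$. At least one exists, because the unit ball has a supporting hyperplane at $x/\|x\|$. The framework $(G,p)$ is {\em well-positioned} if $p_v-p_w$ has exactly one support functional for each edge $vw$.

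The next lemma is classical. We prove it by the compactness argument familiar from \v{S}mulian's criterion for differentiability (see \cite[Chapter I]{DGZ}).

\begin{lemma}
\label{lem:limit}
If $\varphi$ is the only support functional for $x\neq0$ then, for all $y\in X$,
\[\lim_{t\to0}\frac{\|x+ty\|-\|x\|}{t}=\varphi(y).\]
\end{lemma}

\begin{proof}
For small $t\neq0$ choose a support functional $g_t$ for $x+ty$. Since $\varphi(x+ty)\leq\|x+ty\|$ and $g_t(x)\leq\|x\|$,
\[t\varphi(y)\leq\|x+ty\|-\|x\|\leq t\,g_t(y).\]
So the difference quotient lies between $\varphi(y)$ and $g_t(y)$. The functionals $g_t$ lie in the compact unit ball of $X^*$, and $g_t(x)=\|x+ty\|-t\,g_t(y)\to\|x\|$ as $t\to0$. Every subsequential limit is therefore a support functional for $x$, and so $g_t\to\varphi$.
\end{proof}

\begin{definition}
The {\em elongation rate} of an edge $e=vw$ under a velocity assignment $u\in X^V$ is
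\[r_e(u)=\frac{d}{dt}\Big|_{t=0}\,\|p_v-p_w+t(u_v-u_w)\|,\]
whenever this derivative exists. We call $u$ an {\em infinitesimal flex} of $(G,p)$ if $r_e(u)=0$ for every $e\in E$.
\end{definition}

If $(G,p)$ is well-positioned then, by Lemma~\ref{lem:limit}, each $r_e$ is a linear functional on $X^V$. These functionals are the rows of the rigidity matrix in \cite{KS}.

A {\em rigid motion} assigns to each $x\in X$ a continuous path $\alpha_x:[-1,1]\to X$, differentiable at $0$ and with $\alpha_x(0)=x$, in such a way that every distance $\|\alpha_x(t)-\alpha_y(t)\|$ is constant in $t$. The vectors $u=(\alpha_{p_v}'(0))_{v\in V}$ which arise from rigid motions are called {\em trivial}. They form a set $\T(G,p)$ which does not depend on $E$. A trivial vector is an infinitesimal flex, since $\alpha_{p_v}(t)=p_v+tu_v+o(t)$ gives $\|p_v-p_w+t(u_v-u_w)\|=\|p_v-p_w\|+o(t)$.

\begin{definition}
The framework $(G,p)$ is {\em infinitesimally rigid} if it has no non-trivial infinitesimal flex. It is {\em isostatic} if, in addition, $(G-e,p)$ has a non-trivial infinitesimal flex for each $e\in E$.
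\end{definition}

Thus a well-positioned, infinitesimally rigid framework satisfies
\begin{equation}
\label{eq:kernel}
\T(G,p)=\bigcap_{e\in E}\ker r_e,
\end{equation}
and in particular $\T(G,p)$ is a subspace of $X^V$.

\subsection{The basis of edge modes.}

\begin{proposition}
\label{prop:modes}
Let $(G,p)$ be well-positioned and isostatic. Then there are vectors $m_e\in X^V$, $e\in E$, such that
\begin{equation}
\label{eq:dual}
r_e(m_e)=1\qquad\text{and}\qquad r_f(m_e)=0\quad\text{for all } f\in E\setminus\{e\}.
\end{equation}
Together with any basis for $\T(G,p)$ they form a basis for $X^V$, and the coefficient of $m_e$ in a vector $u$ is $r_e(u)$.
\end{proposition}

\begin{proof}
Let $m_e$ be a non-trivial infinitesimal flex of $(G-e,p)$. Being non-trivial, it is not a flex of $(G,p)$. Hence $r_e(m_e)\neq0$, and rescaling gives (\ref{eq:dual}). By (\ref{eq:kernel}) and (\ref{eq:dual}), a vector $u-\sum_e c_em_e$ lies in $\T(G,p)$ if and only if $c_e=r_e(u)$ for all $e$. This is the remaining assertion.
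\end{proof}

We call the vectors $m_e$ {\em edge modes}. Counting them gives the following result.

\begin{theorem}[{\cite[Theorem 2.10]{KS}}]
\label{thm:maxwell}
Let $(G,p)$ be well-positioned and infinitesimally rigid. Then
\[|E|\geq d|V|-\dim\T(G,p).\]
If $(G,p)$ is isostatic then equality holds, and every subgraph $H$ of $G$ satisfies
\[|E(H)|\leq d|V(H)|-\dim\T(H,p).\]
\end{theorem}

\begin{proof}
By (\ref{eq:kernel}), the codimension of $\T(G,p)$ is at most $|E|$. In the isostatic case it equals $|E|$, by Proposition~\ref{prop:modes}. The set $\T(H,p)$ is the image of $\T(G,p)$ under restriction to $V(H)$, so it is a subspace of $X^{V(H)}$ on which $r_e$ vanishes for each $e\in E(H)$. By (\ref{eq:dual}), the restrictions of the modes $m_e$, $e\in E(H)$, are linearly independent modulo this subspace.
\end{proof}

\section{The character formula for symmetric frameworks.}
\label{sec:sym}
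Let $\Gamma$ be a group, and let $\theta:\Gamma\to\Aut(G)$ and $\tau:\Gamma\to\GL(X)$ be homomorphisms such that each $\tau(\gamma)$ is an isometry. Write $\gamma v$ and $\gamma e$ for the images of a vertex and an edge under $\theta(\gamma)$, and put
\[V_\gamma=\{v\in V:\gamma v=v\},\qquad E_\gamma=\{e\in E:\gamma e=e\}.\]
Edges are unordered, so $E_\gamma$ includes those whose ends are interchanged. The framework $(G,p)$ is {\em $\Gamma$-symmetric} if $p_{\gamma v}=\tau(\gamma)p_v$ for all $\gamma\in\Gamma$ and $v\in V$.

To state the theorem, let $P_E(\gamma)$ be the permutation matrix of $\gamma$ on $E$, and let $(\tau\otimes P_V)(\gamma)$ be the operator $A$ on $X^V$ given by
\[(Au)_{\gamma v}=\tau(\gamma)u_v\qquad(v\in V).\]
A superscript $(\T)$ denotes restriction to $\T(G,p)$, and the {\em character} $\chi(\rho)$ of a representation $\rho$ is the function $\gamma\mapsto\tr\rho(\gamma)$.

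\begin{theorem}[{\cite[Theorem 3.3 and Corollary 3.4]{KS}}]
\label{thm:main}
Let $(G,p)$ be well-positioned, isostatic and $\Gamma$-symmetric. Then $\T(G,p)$ is invariant under $\tau\otimes P_V$ and
\[\chi(P_E)=\chi(\tau\otimes P_V)-\chi((\tau\otimes P_V)^{(\T)}).\]
Explicitly, for each $\gamma\in\Gamma$,
\[|E_\gamma|=\tr(\tau(\gamma))\,|V_\gamma|-\tr((\tau\otimes P_V)^{(\T)}(\gamma)).\]
\end{theorem}

\begin{proof}
Fix $\gamma$ and let $A=(\tau\otimes P_V)(\gamma)$. For an edge $e=vw$, the isometry $\tau(\gamma)$ carries $p_v-p_w+t(u_v-u_w)$ to $p_{\gamma v}-p_{\gamma w}+t((Au)_{\gamma v}-(Au)_{\gamma w})$. These two vectors have the same norm for all $t$, and so
\begin{equation}
\label{eq:transport}
r_{\gamma e}(Au)=r_e(u)\qquad(e\in E,\ u\in X^V).
\end{equation}
By (\ref{eq:kernel}), $A$ therefore maps $\T(G,p)$ into itself.

Now sum the diagonal entries of $A$ in the basis of Proposition~\ref{prop:modes}. The basis vectors in $\T(G,p)$ contribute $\tr(A|_{\T(G,p)})$. The entry at $m_e$ is
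\[r_e(Am_e)=r_{\gamma^{-1}e}(m_e),\]
which by (\ref{eq:dual}) is $1$ if $\gamma e=e$ and $0$ otherwise. Hence
\[\tr A=\tr(A|_{\T(G,p)})+|E_\gamma|.\]
Both formulas follow, since $\tr P_E(\gamma)=|E_\gamma|$ and the diagonal block of $A$ at a vertex $v$ is $\tau(\gamma)$ if $\gamma v=v$ and $0$ otherwise.
\end{proof}

\begin{remark}
\label{rem:compare}
The complete proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:limit}, Proposition~\ref{prop:modes} and the argument just given. It differs from the proof in \cite{KS} as follows.
\begin{enumerate}[(i)]
\item Derivatives are taken only along lines through $p$. The differentiability of the rigidity map \cite[Proposition 2.6]{KS}, and the theorem on convex functions behind it, are not needed.
\item Formula (\ref{eq:transport}) is the intertwining relation of \cite[Proposition 3.1]{KS}. It is read directly from the definition, as in \cite[Lemma 2.4]{KNS}, without transforming differentials.
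\item There is no separate study of how symmetries act on rigid motions \cite[Proposition 3.2]{KS}. That result also covers flexible frameworks, but for rigid ones the trivial flexes are a kernel, whose invariance is immediate (cf.\ \cite[Section 3]{OP}).
\item The span of the edge modes need not be invariant, because only diagonal entries are used. Maschke's theorem and the isomorphism of subrepresentations therefore drop out, and $\Gamma$ need not be finite.
\item The independence of the rows of the rigidity matrix, which is used without proof in \cite{KS}, is contained in (\ref{eq:dual}) and needs no further argument.
\end{enumerate}
\end{remark}

The following example shows the edge modes for the framework in \cite[Figure 1(c)]{KS}.

\begin{example}
Place $K_4$ in $(\bR^2,\|\cdot\|_\infty)$ with $p_2=-p_1=(4,-1)$ and $p_4=-p_3=(2,3)$. Writing $u_i=(x_i,y_i)$, we have
\begin{align*}
r_{12}&=x_2-x_1, & r_{14}&=x_4-x_1, & r_{23}&=x_2-x_3,\\
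r_{34}&=y_4-y_3, & r_{13}&=y_1-y_3, & r_{24}&=y_4-y_2.
\end{align*}
The only flexes are the translations. A set of edge modes, specified by their non-zero coordinates, is
\begin{align*}
m_{12}&:\ x_2=x_3=\tfrac12,\ x_1=x_4=-\tfrac12, & m_{14}&:\ x_4=1, & m_{23}&:\ x_3=-1,\\
m_{34}&:\ y_2=y_4=\tfrac12,\ y_1=y_3=-\tfrac12, & m_{13}&:\ y_1=1, & m_{24}&:\ y_2=-1.
\end{align*}
The half-turn fixes $m_{12}$ and $m_{34}$, interchanges the other modes in pairs and negates the translations. Its trace on $X^V$ is thus $2-2=0$, as it must be since no vertex is fixed.
\end{example}

\begin{remark}
The assumption that $(G,p)$ is well-positioned enters only through Lemma~\ref{lem:limit}, and it cannot be omitted. Consider a single bar in $(\bR^2,\|\cdot\|_\infty)$ with $p_v-p_w=(1,1)$. If $u_v-u_w=(a,b)$ then the one-sided derivatives of its length are $\max(a,b)$ and $\min(a,b)$, so every flex is a translation. The bar is isostatic, but $|E|=1$ while $d|V|-\dim\T(G,p)=2$.
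\end{remark}

\section{Norms with a finite group of linear isometries.}
\label{sec:finite}
The conditions for particular reflections and rotations in \cite[Section 4]{KS} are derived from the special case below. It relies on the description of the trivial flexes due to Kitson and Power \cite[Lemma 2.5]{KP}, for which we include a proof. We use two standard facts. A distance-preserving map of a compact metric space into itself is surjective, and a surjective isometry of a real normed space which fixes the origin is linear \cite{MU}.

\begin{corollary}[{\cite[Proposition 4.1]{KS}}]
Suppose $X$ has only finitely many linear isometries, and let $(G,p)$ be well-positioned, isostatic and $\Gamma$-symmetric. Then, for each $\gamma\in\Gamma$,
\[|E_\gamma|=\tr(\tau(\gamma))\,(|V_\gamma|-1).\]
In particular, $|E|=d(|V|-1)$.
\end{corollary}

\begin{proof}
Given a rigid motion, put $L_t(x)=\alpha_x(t)-\alpha_0(t)$. This map preserves distances and fixes $0$, so it sends each closed ball centred at $0$ into, and hence onto, itself. It is therefore a linear isometry. The continuous path $t\mapsto L_t$ takes finitely many values, so $L_t=L_0=I$ and $\alpha_x'(0)$ is independent of $x$. Since translations are rigid motions, $\T(G,p)=\{(a,\ldots,a):a\in X\}$. On this space $(\tau\otimes P_V)(\gamma)$ acts as $a\mapsto\tau(\gamma)a$. Now apply Theorem~\ref{thm:main}.
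\end{proof}

\end{document}
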